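\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Converse of the Four Vertex Theorem for Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex polygon carries two natural sequences of radii of curvature, given by the circles through three consecutive vertices and by the circles tangent to three consecutive sides. We show that every cyclic sequence of positive numbers with at least two local maxima occurs in both ways, and that in the first case the polygon can be taken coherent. This proves two conjectures of Tabachnikov. We also obtain the corresponding result on the sphere.
\end{abstract}

\maketitle

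\section{Introduction}

Prescribing curvature is one of the oldest themes of global geometry. For closed plane curves the answer is complete. Mukhopadhyaya \cite{Mu} proved that the curvature of an oval other than a circle has at least two local maxima and two local minima. Gluck \cite{G} showed that every positive continuous function with this property is, after a change of parameter, the curvature of an oval, and Dahlberg \cite{D} removed the assumption of positivity. See \cite{DGPV} for the history. For polygons the direct theorem is known in many forms; see, e.g., Musin \cite{M}, Wegner \cite{W}, Tabachnikov \cite{T1} and the books \cite{OT}, \cite{P}.

In this paper we shall prove the converse for the two standard notions of curvature of a convex polygon. Both statements were conjectured by Tabachnikov in the list of open problems that ends \cite{T2}.

Throughout, a convex polygon has all its angles less than $\pi$, and its vertices $x_1,\dots,x_n$ are listed counterclockwise, with indices taken modulo $n$. Let $C_j$ be the circle through $x_{j-1},x_j,x_{j+1}$. Its radius is the $j$-th {\it circumradius} of the polygon. Recall that the polygon is {\it coherent} if, for every $j$, the center of $C_j$ lies inside the angle of the polygon at $x_j$. This is the hypothesis under which the four vertex theorem for circumradii holds \cite{M}.

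We count the local maxima of a nonconstant cyclic sequence after merging equal consecutive terms. Thus $(r_1,\dots,r_n)$ has $p$ local maxima, and $p$ local minima, when the differences $r_{j+1}-r_j$ change sign $2p$ times around the cycle. Our main result is the following.

\begin{theorem}\label{thm1}
A cyclic sequence $(r_1,\dots,r_n)$ of positive numbers, $n\ge3$, is the sequence of circumradii of a coherent convex $n$-gon if and only if it is constant or has at least two local maxima.
\end{theorem}

The second notion is dual to the first. The bisectors of the angles at $x_j$ and $x_{j+1}$ meet at the center of a circle tangent to the side $x_jx_{j+1}$ and to the lines of the two adjacent sides. We call its radius the $j$-th {\it inradius}.

\begin{theorem}\label{thm2}
A cyclic sequence $(r_1,\dots,r_n)$ of positive numbers, $n\ge3$, is the sequence of inradii of a convex $n$-gon if and only if it is constant or has at least two local maxima.
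\end{theorem}

In both theorems necessity is the known four vertex theorem, and sufficiency is new. The same definitions make sense on the unit sphere, where we shall prove

\begin{theorem}\label{thm3}
Every cyclic sequence in $(0,\pi/2)$ with at least two local maxima is the sequence of circumradii of a coherent convex spherical polygon. It is also the sequence of inradii of a convex spherical polygon.
\end{theorem}

The idea of closing up a curve by a winding number argument is due to Gluck \cite{G}, and it also underlies \cite{D}. Those proofs first reparametrize the given function so that it is close in measure to a step function of a simple form. A finite sequence leaves little room for such a preparation. Its jumps may be very large, and coherence forces the $j$-th side to be shorter than $2\min\{r_j,r_{j+1}\}$. Our loop is of a different kind, and it is built from these bounds. It consists of polygonal chains in which a block of consecutive sides is as long as coherence permits. An elementary argument shows that no such chain closes, whatever the radii are. We may therefore deform the radii until they are nearly equal, and there we find that the winding number is exactly $1-p$.

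We proceed as follows. In section 2 we write both problems as one complex equation on a convex polytope. In section 3 we compute the winding number in the limiting case. Theorems \ref{thm2} and \ref{thm1} are proved in sections 4 and 5, and Theorem \ref{thm3} in section 6.

\section{The Closing Condition}

We identify the plane with ${\bf C}$ and fix positive numbers $r_1,\dots,r_n$. In both problems the unknowns will be angles $w_1,\dots,w_n$ with sum $2\pi$. We write
$$
d_j=r_{j+1}-r_j,\qquad \varphi_j=w_1+\dots+w_{j-1},
$$
so that $\varphi_1=0$ and $\varphi_{n+1}=2\pi$.

We start with the circumradii. Let $\bar l_j=2\min\{r_j,r_{j+1}\}$. For $l_j\in[0,\bar l_j]$ define $\alpha_j,\beta_j\in[0,\pi/2]$ and $w_j$ by
\begin{equation}\label{angles}
l_j=2r_j\sin\alpha_j=2r_{j+1}\sin\beta_j,\qquad w_j=\alpha_j+\beta_j.
\end{equation}
As $l_j$ increases from $0$ to $\bar l_j$, the angle $w_j$ increases from $0$ to
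\begin{equation}\label{cap}
\bar w_j=\frac\pi2+\arcsin\frac{\min\{r_j,r_{j+1}\}}{\max\{r_j,r_{j+1}\}}.
\end{equation}
So we may regard $l_j,\alpha_j,\beta_j$ as continuous functions of $w_j\in[0,\bar w_j]$. Note that $\bar w_j>\pi/2$, and that $\bar w_j<\pi$ if $d_j\ne0$.

To these data we attach a chain $x_1,\dots,x_{n+1}$. We start at $x_1=0$, heading along the positive real axis. For $j=1,\dots,n$ we turn left by $\alpha_j$, go straight for a length $l_j$ to reach $x_{j+1}$, and turn left by $\beta_j$. The heading at $x_j$ is then $\varphi_j$, and the $j$-th side has the direction
$$
\theta_j=\varphi_j+\alpha_j.
$$
Let $C_j$ be the circle of radius $r_j$ with center $O_j=x_j+ir_je^{i\varphi_j}$. By (\ref{angles}),
$$
O_j=\frac{x_j+x_{j+1}}2+ir_j\cos\alpha_j\,e^{i\theta_j},\qquad
O_{j+1}=\frac{x_j+x_{j+1}}2+ir_{j+1}\cos\beta_j\,e^{i\theta_j}.
$$
Hence the $j$-th side is a common chord of $C_j$ and $C_{j+1}$, and
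\begin{equation}\label{evolute}
O_{j+1}-O_j=ib_je^{i\theta_j},
\end{equation}
where
\begin{equation}\label{b1}
b_j=\sqrt{r_{j+1}^2-l_j^2/4}-\sqrt{r_j^2-l_j^2/4}.
\end{equation}
The number $b_j$ has the sign of $d_j$. If $d_j\neq0$, then
\begin{equation}\label{b2}
\frac{b_j}{d_j}=\frac{r_j+r_{j+1}}{r_j\cos\alpha_j+r_{j+1}\cos\beta_j},
\end{equation}
which increases with $w_j$.

Since $\varphi_{n+1}=2\pi$, we have $x_{n+1}-x_1=O_{n+1}-O_1=iF(w)$, where
\begin{equation}\label{F}
F(w)=\sum_{j=1}^n b_j(w_j)\,e^{i\theta_j}.
\end{equation}
Suppose that $F(w)=0$ and $0<w_j<\bar w_j$ for all $j$. Then the chain is closed, and its exterior angles $\beta_{j-1}+\alpha_j$ lie in $(0,\pi)$ and have sum $2\pi$. It is therefore a convex polygon, and its circumradii are the $r_j$. It is coherent because $\beta_{j-1}$ and $\alpha_j$, the angles between $C_j$ and the two sides at $x_j$, are acute. Conversely, every coherent convex polygon with these circumradii arises in this way, up to a rigid motion.

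We now turn to the inradii. For $w_j\in[0,\pi)$, consider the chain whose $j$-th side has direction $\varphi_j$ and length
$$
r_j\left(\tan\frac{w_{j-1}}2+\tan\frac{w_j}2\right).
$$
Its exterior angle at $x_{j+1}$ is $w_j$, and its inradii are the $r_j$. Put
\begin{equation}\label{b3}
\alpha_j=\beta_j=\frac{w_j}2,\qquad \theta_j=\varphi_j+\alpha_j,\qquad b_j=\frac{d_j}{\cos(w_j/2)}.
\end{equation}
The centers of the $j$-th and $(j+1)$-st circles both lie on the bisector at $x_{j+1}$. They are
$$
O_j=x_{j+1}+\frac{ir_je^{i\theta_j}}{\cos(w_j/2)},\qquad
O_{j+1}=x_{j+1}+\frac{ir_{j+1}e^{i\theta_j}}{\cos(w_j/2)}.
$$
Thus (\ref{evolute}) holds again, and $x_{n+1}-x_1=iF(w)$ with $F$ given by (\ref{F}). The convex polygons with inradii $r_j$ correspond to the zeros of $F$ with $0<w_j<\pi$ for all $j$.

For completeness we recall why the condition in Theorems \ref{thm1} and \ref{thm2} is necessary. Let $v_1,\dots,v_n$ be the vertices of a convex polygon, and suppose that
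\begin{equation}\label{dep}
\sum c_j=0,\qquad \sum c_jv_j=0.
\end{equation}
Then the $c_j$ all vanish or change sign at least four times. Otherwise some line would strictly separate the vertices with $c_j>0$ from those with $c_j<0$, and this contradicts (\ref{dep}).

For the inradii we take $c_j=d_j$ and $v_j=e^{i\theta_j}/\cos(w_j/2)$. These points are the vertices of a polygon circumscribed about the unit circle. For the circumradii we move the origin inside the polygon. The distance from an inner point $z$ to the line of the $j$-th side is $h_j(1-\langle v_j,z\rangle)$, where $h_j>0$ and the $v_j$ are the vertices of the polar polygon. Let $q_j(z)=|z-O_j|^2-r_j^2$. The function $q_{j+1}-q_j$ is affine and vanishes on the $j$-th side, so by (\ref{evolute})
$$
q_{j+1}(z)-q_j(z)=-2b_jh_j(1-\langle v_j,z\rangle).
$$
Summing over $j$ gives (\ref{dep}) with $c_j=b_jh_j$, which has the sign of $d_j$.

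Constant sequences are realized by regular polygons. It remains to treat sequences with $p\ge2$ local maxima.

\section{A Winding Number Formula}

Given numbers $\bar w_j>0$ with sum greater than $2\pi$, let
$$
W=\Big\{w\ :\ 0\le w_j\le\bar w_j,\ \ \sum w_j=2\pi\Big\}.
$$

\begin{lemma}\label{lem1}
Let $F:W\to{\bf C}$ be continuous. Suppose that $F$ does not vanish on some loop in $W$ and has nonzero winding number along it. Then $F$ has a zero with $0<w_j<\bar w_j$ for all $j$.
\end{lemma}

\begin{proof}
Choose $w^*\in W$ satisfying these strict inequalities, and let $w(s)$ be the loop. For $0<\tau\le1$ the loops $(1-\tau)w(s)+\tau w^*$ also satisfy them. If $F$ had no zero on these loops, its winding number would be the same at $\tau=0$ and at $\tau=1$, where it is $0$.
\end{proof}

Our loop will lie in the face of $W$ where $w_j=0$ whenever $d_j=0$. On this face the terms of (\ref{F}) with $d_j=0$ vanish, and $F$ is the function attached to the sequence in which equal consecutive terms are merged. Hence {\it in constructing the loop and computing the winding number we may assume that $d_j\ne0$ for all $j$}. Then $n\ge2p\ge4$.

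Suppose that $\pi/2<\bar w_j<\pi$ for all $j$, so that $T=\sum\bar w_j>2\pi$. Divide the circle ${\bf R}/T{\bf Z}$ into consecutive arcs $I_1,\dots,I_n$ of lengths $\bar w_1,\dots,\bar w_n$, and define
\begin{equation}\label{window}
w_j(s)=\big|I_j\cap[s-\pi,s+\pi]\big|,\qquad s\in{\bf R}/T{\bf Z}.
\end{equation}
This is a loop in $W$, which we call the {\it window loop}.

\begin{proposition}\label{prop1}
Let $d_1,\dots,d_n$ be nonzero numbers with sum $0$ and with $2p\ge4$ cyclic changes of sign. For each small $\epsilon>0$, suppose that we are given numbers $\bar w_j\in(\pi/2,\pi)$ and continuous functions $\alpha_j,\beta_j,b_j$ on $[0,\bar w_j]$ such that

{\rm (i)} $0\le\alpha_j,\beta_j\le\pi/2$ and $\alpha_j(u)+\beta_j(u)=u$;

{\rm (ii)} $b_j/d_j$ is positive and nondecreasing;

{\rm (iii)} as $\epsilon\to0$ we have $\bar w_j\to\pi$, and
$$
\alpha_j(u)\to\frac u2,\qquad b_j(u)\to\frac{d_j}{\cos(u/2)}
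$$
uniformly on compact subsets of $[0,\pi)$.

Define $F$ by (\ref{F}), with $\theta_j=\varphi_j+\alpha_j(w_j)$. Then for small $\epsilon$ the function $F$ does not vanish on the window loop, and its winding number along this loop is $1-p$.
\end{proposition}

\begin{proof}
All limits below are taken as $\epsilon\to0$. By (i) we have $|\alpha_j(u)-u/2|\le(\pi-u)/2$. So (iii) shows that $\alpha_j(u)-u/2$ and $\beta_j(u)-u/2$ tend to $0$ uniformly on the whole of $[0,\bar w_j]$. By (ii) and (iii), $|b_j(\bar w_j)|\to\infty$, and $|b_j(w_j)|$ can tend to infinity only if $w_j\to\pi$.

Let $s_j$ be the midpoint of $I_j$, with $s_{n+1}=s_1+T$. Fix $j$ and let $s\in[s_j,s_{j+1}]$. Then at least one of $w_j,w_{j+1}$ takes its maximal value, and both are at least $\pi/2$. The remaining coordinates therefore have sum at most $\pi/2+o(1)$. Put $G=ie^{-i\varphi_{j+1}}F$. Since $\theta_j=\varphi_{j+1}-\beta_j$, we have
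\begin{equation}\label{G}
G=b_j(\sin\beta_j+i\cos\beta_j)+b_{j+1}(-\sin\alpha_{j+1}+i\cos\alpha_{j+1})+R,
\end{equation}
where
$$
R=i\sum_{k\ne j,j+1}b_ke^{i(\theta_k-\varphi_{j+1})}.
$$
The term $R$ is bounded uniformly in $s$ and $\epsilon$. Moreover $\sin\beta_j$ and $\sin\alpha_{j+1}$ are at least $1/2$ for small $\epsilon$.

At $s=s_j$ we have $w_j=\bar w_j$ and $w_{j+1}\to\pi/2$. At $s=s_{j+1}$ the roles are exchanged. Hence
\begin{equation}\label{ends}
G(s_j)=b_j(\bar w_j)(1+o(1)),\qquad G(s_{j+1})=-b_{j+1}(\bar w_{j+1})(1+o(1)).
\end{equation}
Let $\sigma$ be the sign of $d_j$. There are two cases.

If $d_jd_{j+1}<0$, then by (\ref{G})
$$
\sigma\operatorname{Re}G\ge\tfrac12\big(|b_j|+|b_{j+1}|\big)-|R|>0
$$
for small $\epsilon$. So $G\ne0$ on $[s_j,s_{j+1}]$, and by (\ref{ends}) its argument changes by $o(1)$.

If $d_jd_{j+1}>0$, we claim that for small $\epsilon$ the point $\sigma G$ never lies on the closed negative imaginary axis. Suppose that it does, for a sequence $\epsilon\to0$ and suitable values of $s$. One of $|b_j|,|b_{j+1}|$ tends to infinity, and $\operatorname{Re}G=0$ shows that the other does too. Hence $w_j,w_{j+1}\to\pi$, and all other $w_k$ tend to $0$. For these $k$ we get $b_k\to d_k$ and $e^{i(\theta_k-\varphi_{j+1})}\to-1$. Consequently
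$$
R\to-i\sum_{k\ne j,j+1}d_k=i(d_j+d_{j+1}).
$$
The imaginary parts of the first two terms of (\ref{G}) are zero or have the sign $\sigma$. Thus $\sigma\operatorname{Im}G>0$ for small $\epsilon$, a contradiction. The claim shows that $G\ne0$ and that $\sigma G$ has a continuous argument with values in $(-\pi/2,3\pi/2)$. By (\ref{ends}), this argument changes by $\pi+o(1)$ on $[s_j,s_{j+1}]$.

The second case occurs for $n-2p$ indices. The total change of $\arg F$ along the loop is therefore
$$
(n-2p)\pi+\sum_{j=1}^n\big(\varphi_{j+1}(s_{j+1})-\varphi_{j+1}(s_j)\big)+o(1).
$$
Now $\varphi_{j+1}(s_j)=\varphi_j(s_j)+\bar w_j$. So the sum telescopes to
$$
\varphi_{n+1}(s_{n+1})-\varphi_1(s_1)-\sum\bar w_j=2\pi-n\pi+o(1).
$$
The total change is $2\pi(1-p)+o(1)$. As it is a multiple of $2\pi$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let the sequence have $p\ge2$ local maxima. Take $\bar w_j=\pi-\epsilon$, and define $\alpha_j,\beta_j,b_j$ by (\ref{b3}). For the merged sequence, conditions (i)--(iii) of Proposition \ref{prop1} hold trivially. Hence for small $\epsilon$ the function $F$ has winding number $1-p\ne0$ along a loop in $W$. By Lemma \ref{lem1}, applied to the original sequence, $F$ has a zero with $0<w_j<\pi$ for all $j$. By section 2, this zero gives a convex $n$-gon with inradii $r_1,\dots,r_n$.

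\section{Proof of Theorem \ref{thm1}}

Now the bounds $\bar w_j$ are imposed by (\ref{cap}), and they need not be close to $\pi$. We first show that a chain on the window loop can never close. Call the $j$-th side {\it saturated} if $l_j=\bar l_j$, that is, if it is a diameter of the smaller of the circles $C_j$ and $C_{j+1}$.

\begin{lemma}\label{lem2}
Suppose that $r_j\ne r_{j+1}$ for all $j$. Suppose also that the sides of positive length have cyclically consecutive indices, and that all of them are saturated except possibly the first and the last. Then the chain cannot return to its initial point and heading by running once around a convex polygon.
\end{lemma}

\begin{proof}
We shall use two facts about a triangle inscribed in a circle with one side on a diameter.

(a) The angle opposite the diameter is at least $\pi/2$.

(b) The other two angles are acute.

Suppose that the chain runs around a convex polygon. Renumber its vertices as $y_0,y_1,\dots,y_k=y_0$, beginning with the first side of the block. For $1\le j\le k-1$ let $\Gamma_j$ be the circle through $y_{j-1},y_j,y_{j+1}$. By the construction of the chain, the radii of $\Gamma_1,\dots,\Gamma_{k-1}$ are consecutive terms of the given sequence. If $k=3$, then $\Gamma_1=\Gamma_2$, which is excluded. So $k\ge4$. For $1\le j\le k-2$, the side $y_jy_{j+1}$ is a diameter of the smaller of $\Gamma_j$ and $\Gamma_{j+1}$.

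Let $2\le j\le k-2$, and suppose that $y_jy_{j+1}$ is a diameter of $\Gamma_j$. Then $y_{j-1}y_j$ is not a diameter of $\Gamma_j$, so it is a diameter of $\Gamma_{j-1}$. By (b), the angle of the polygon at $y_{j-1}$ is acute. By convexity this angle contains $\angle y_jy_{j-1}y_{j+1}$, which is at least $\pi/2$ by (a). This is impossible. In the same way, $y_{j-1}y_j$ cannot be a diameter of $\Gamma_j$.

It follows that $\Gamma_j$ is larger than both $\Gamma_{j-1}$ and $\Gamma_{j+1}$ whenever $2\le j\le k-2$. This cannot happen for two consecutive indices, so $k=4$. Then $y_1y_2$ is a diameter of $\Gamma_1$ and $y_2y_3$ is a diameter of $\Gamma_3$. Both circles pass through $y_0$. By (a), the angle of the polygon at $y_0$ is
$$
\angle y_1y_0y_2+\angle y_2y_0y_3\ge\pi,
$$
a contradiction.
\end{proof}

Assume for the moment that $d_j\ne0$ for all $j$. We claim that $F\ne0$ on the window loop. Suppose that $F(w)=0$ at some point of the loop. Since every $\bar w_j$ is less than $\pi$, at least three sides have positive length. They form a closed chain whose exterior angles lie in $(0,\pi]$ and have sum $2\pi$. If one of these angles were $\pi$, the directions of all the sides would lie in a closed half-plane. As the chain is closed, they would all be parallel to one line. But they are pairwise distinct, and there are at least three of them. Hence the chain runs once around a convex polygon.

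On the other hand, (\ref{window}) shows that the hypothesis of Lemma \ref{lem2} is satisfied. (If both ends of the window lie in the same arc $I_j$, all other sides are saturated, and we take the $j$-th side as the first.) This proves the claim.

We now deform the radii. For $0<\epsilon\le1$ let
$$
r_j^\epsilon=1-\epsilon+\epsilon r_j,
$$
and let $F^\epsilon$ be the corresponding function. The differences of this sequence are $\epsilon d_j\ne0$, so the claim applies for every $\epsilon$. The window loop, parametrized by $s/T$, and the values of $F^\epsilon$ on it depend continuously on $\epsilon$. Therefore the winding number does not depend on $\epsilon$.

As $\epsilon\to0$, all $r^\epsilon_j$ tend to $1$. By (\ref{angles}) and (\ref{cap}), we have $\bar w_j\to\pi$ and $\alpha_j(u)\to u/2$. By (\ref{b2}), the function $b_j/(\epsilon d_j)$ is positive and increasing, and it converges to $1/\cos(u/2)$ locally uniformly on $[0,\pi)$. So Proposition \ref{prop1} applies to $F^\epsilon/\epsilon$. We conclude that
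\begin{equation}\label{wind}
\mbox{$F=F^1$ has winding number $1-p$ along the window loop.}
\end{equation}

Finally, let $(r_1,\dots,r_n)$ be any positive sequence with $p\ge2$ local maxima. We apply (\ref{wind}) to the merged sequence, whose window loop lies in a face of $W$. By Lemma \ref{lem1}, $F$ has a zero with $0<w_j<\bar w_j$ for all $j$. By section 2, it gives a coherent convex $n$-gon with circumradii $r_1,\dots,r_n$. Theorem \ref{thm1} is proved.

\section{Polygons on the Sphere}

We shall prove Theorem \ref{thm3} by deforming the plane into the sphere. On the sphere the total turning of a closed chain is no longer known in advance, so the winding number has to be replaced by a degree in dimension three.

For $0\le\kappa\le1$ let $S_\kappa$ be the plane or the sphere of curvature $\kappa$. Fix radii $r_j\in(0,\pi/2)$ with $p\ge2$ local maxima, and let $Q=\prod_j[0,\bar l_j]$. For $l\in Q$ and $\kappa>0$, define $\alpha_j,\beta_j\in[0,\pi/2]$ by
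$$
\sin\alpha_j=\frac{\tan(\sqrt\kappa\,l_j/2)}{\tan(\sqrt\kappa\,r_j)},\qquad
\sin\beta_j=\frac{\tan(\sqrt\kappa\,l_j/2)}{\tan(\sqrt\kappa\,r_{j+1})}.
$$
These are the angles that a chord of length $l_j$ makes with circles of radii $r_j$ and $r_{j+1}$. As $\kappa\to0$ they converge to the angles in (\ref{angles}). Starting from a fixed unit vector, we build the chain in $S_\kappa$ by the rule of section 2.

We say that $(\kappa,l)$ is {\it closed} if the final unit vector equals the initial one. We say that it is {\it convex} if, in addition, the sides of positive length run once around a convex polygon. If $(1,l)$ is convex and $l$ is interior to $Q$, then this polygon is coherent and has circumradii $r_1,\dots,r_n$.

Lemma \ref{lem2} holds in $S_\kappa$ with the same proof. Indeed, (b) holds because a diameter is perpendicular to the circle. For (a), the radius drawn to the third vertex shows that the angle there is the sum of the other two angles, and the three angles have sum at least $\pi$.

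We now let the length of the window vary. Take the arcs $I_j$ of the merged sequence in the plane. For $0\le\omega\le T$ let $l(s,\omega)\in Q$ correspond, by (\ref{angles}), to
$$
w_j=\big|I_j\cap[s-\omega/2,s+\omega/2]\big|,
$$
with $l_j=0$ whenever $d_j=0$. At $\omega=0$ and at $\omega=T$ this point does not depend on $s$. So we obtain a map from a two-sphere $\Sigma$ to $Q$. Choose $l^*$ in the interior of $Q$, and extend the map to the cone $B$ over $\Sigma$ by joining each $l(s,\omega)$ linearly to $l^*$. Then $B$ is a three-ball, and its interior is mapped into the interior of $Q$. Moreover,
\begin{equation}\label{nodiam}
l_j<\bar l_j\ \mbox{ on }B\quad\mbox{whenever }r_j=r_{j+1}.
\end{equation}
Let $Z\subset[0,1]\times B$ be the set of convex points. By Lemma \ref{lem2}, it does not meet $[0,1]\times\Sigma$.

\begin{lemma}\label{lem3}
The set $Z$ is compact, and it is open in the set of closed points of $[0,1]\times B$.
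\end{lemma}

\begin{proof}Consider a limit of points of $Z$. Its chain is closed, has positive exterior angles, and runs once around a limit of convex polygons. This limit is not a point, for then the total turning and the enclosed area would both tend to $0$, against the Gauss--Bonnet formula. It is not a lune or a hemisphere, since all sides are shorter than $\pi$ and no vertex is flat. If it were a segment, the chain would have exactly two sides, and both exterior angles would be $\pi$. Then $\alpha_j=\beta_j=\pi/2$ for each of the two sides, which contradicts (\ref{nodiam}). So the limit is a convex polygon, and $Z$ is compact.

A closed chain near a convex one is obtained by moving the vertices slightly and by inserting at them short sides of small total turning. It is simple and turns left at every vertex, so it is convex.
\end{proof}

By Lemma \ref{lem3}, $Z$ has a small relatively open neighborhood $U$ in $[0,1]\times\operatorname{int}B$ whose closure contains no other closed point. On $\overline U$ the final unit vector is near the initial one. We record its base point in normal coordinates, and its angle with the initial vector after radial parallel transport. This gives a continuous map
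$$
H:\overline U\to{\bf C}\times{\bf R},\qquad H^{-1}(0)=Z.
$$
By the homotopy invariance of the Brouwer degree, the degree of $H(\kappa,\cdot)$ at $0$ on the slice $U_\kappa$ does not depend on $\kappa$.

On the slice $\kappa=0$, provided $U$ is small, $H$ is the restriction of the map
$$
H_0=\Big(x_{n+1}-x_1,\ \sum w_j-2\pi\Big),
$$
which is defined on all of $B$. By (\ref{nodiam}), every zero of $H_0$ has at least three sides of positive length. So it is convex, by the argument following Lemma \ref{lem2}. Hence our degree is that of $H_0$ on $B$. On $\Sigma$ the last component of $H_0$ is $\omega-2\pi$. On the circle $\omega=2\pi$, which is the window loop, the first component is $iF$. By (\ref{wind}), the degree is $\pm(1-p)\ne0$.

Thus $Z$ contains a point with $\kappa=1$, and it lies in the interior of $B$. This proves the first statement of Theorem \ref{thm3}.

For the second statement, apply the first to the sequence $\pi/2-r_j$ and pass to the polar polygon. If a circle of radius $\pi/2-r_j$ passes through three consecutive vertices, then the concentric circle of radius $r_j$ is tangent to the great circles of three consecutive sides of the polar polygon, and lies on their inner side. So the polar polygon has inradii $r_1,\dots,r_n$, and the proof is complete.

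\begin{remark}
In the hyperbolic plane the angle opposite a diameter is less than $\pi/2$, so our proof of Lemma \ref{lem2} does not apply. We do not know whether Theorem \ref{thm1} holds there.
\end{remark}

\end{document}
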